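\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
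\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title{A short construction of K-moduli with real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Zhou proved that K-semistable log Fano pairs with fixed dimension, volume and real coefficients form an Artin stack of finite type with a proper good moduli space. We give a shorter proof, which needs neither special test configuration theory nor optimal destabilization for $\bR$-pairs. Openness and properness follow from a gap for the $\delta$-invariant, which we deduce from the rational case using torus actions. A single argument with invariant basis type divisors gives both $\Theta$-reductivity and $S$-completeness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

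The ground field is $\bC$.

\section{Introduction}

K-semistable log Fano $\bQ$-pairs with fixed numerical invariants form an Artin stack of finite type with a proper good moduli space (see \cite{Jia20, BX19, ABHLX20, BLX22, BHLLX21, LXZ22} and the book \cite{Xu25}). Real coefficients appear once the boundary is allowed to vary, because the walls for K-stability can be irrational \cite{LZ24b}. Liu and Zhou extended the construction to this setting.

Fix a positive integer $d$, a real number $v_0>0$ and a vector $a=(a_1,\dots,a_k)\in\bR_{>0}^k$. Let $\mM^{\rm Kss}_{d,v_0,a}$ be the moduli functor of K-semistable log Fano pairs $(X,\sum a_jD_j)$ of dimension $d$ and volume $v_0$, where the $D_j$ are effective Weil divisors (Definition \ref{def: functor}). The purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{LZ24a}}]\label{thm: main}
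The functor $\mM^{\rm Kss}_{d,v_0,a}$ is an Artin stack of finite type. It has a separated and proper good moduli space $M^{\rm Kps}_{d,v_0,a}$, whose closed points correspond to the K-polystable objects.
\end{theorem}

The proof in \cite{LZ24a} is the only earlier one that we know. It first establishes special test configuration theory and optimal destabilization for $\bR$-pairs \cite[Theorems 1.1 and 1.2]{LZ24a}, through quasi-monomial minimizers, special complements, finite generation, and equivariant and twisted K-stability. These results feed into separate proofs of $\Theta$-reductivity and $S$-completeness. The proof also relies on the constructibility results and chamber decompositions of \cite{LZ24b}. We neither use nor reprove those results. Every statement on K-stability that we quote concerns $\bQ$-pairs and is listed in Section \ref{subsec: Q}.

Our proof has two parts. The first (Theorem \ref{thm: gap}) finds $c<1$ such that a pair with the given invariants and $\delta>c$ is K-semistable. An unstable pair with $\delta>\frac12$ is destabilized by the optimal degeneration of a nearby $\bQ$-pair, and this degeneration stays in a fixed parameter space. So the unstable locus is constructible for the same reason as in geometric invariant theory, and the gap follows. The condition $\delta>c$ survives a small change of coefficients, so openness and properness reduce to the rational case.

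The second part (Theorem \ref{thm: extension}) proves $\Theta$-reductivity and $S$-completeness together. Both ask us to extend a $\bG_m$-equivariant family over a punctured surface. Invariant basis type divisors give lc Calabi--Yau pairs on a birational model of the family. One such pair produces the extension, and the collection of all of them shows that the new fiber is klt and K-semistable (Proposition \ref{prop: fiber}). No Futaki invariant appears in this part, which is why the stability theory of $\bR$-pairs can be skipped.

Several ideas are borrowed. Approximating $a$ within its rational envelope is the strategy of \cite{LZ24a}, and our proof of properness is that of \cite[Section 8.1]{LZ24a}, shortened by the gap. Proposition \ref{prop: bdd} and Lemma \ref{lem: general} are local substitutes for \cite[Section 7]{LZ24b}. Deducing constructibility from one-parameter subgroups is classical; compare \cite{Kem78} and, for K-stability, \cite{LWX19, BHLLX21}. The use of basis type divisors to extract one special fiber over another is due to Blum and Xu \cite{BX19}. Extensions over a punctured surface were studied in \cite{ABHLX20}, and by way of Calabi--Yau pairs in \cite{ABB+23, LZ24a}. The proof of Proposition \ref{prop: fiber} uses the relative $S$-invariant of \cite{BLXZ25}, and it combines the uniform estimate of \cite{BJ20} with adjunction as in \cite[Section 3.1]{XZ21} and \cite{BLXZ25}.

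\section{Preliminaries}

We follow \cite{KM98} for singularities of pairs. A projective klt pair $(X,\Delta)$ is \emph{log Fano} if $-K_X-\Delta$ is ample, and \emph{weak log Fano} if $-K_X-\Delta$ is nef and big. In either case $X$ is of \emph{Fano type}, so its nef cone is rational polyhedral and its nef $\bQ$-divisors are semiample. Stability invariants of a pair over a non-closed field are computed over the algebraic closure. They are unchanged by extensions of algebraically closed fields, so results over $\bC$ apply to all geometric fibers by the Lefschetz principle.

\subsection{The moduli functor}

Let $V\subset\bR^k$ be the smallest affine subspace defined over $\bQ$ that contains $a$. All coefficient vectors below lie in $V$, and neighborhoods are taken in $V$. A \emph{simplex around $a$} is a rational simplex in $V\cap\bR^k_{>0}$ which is a neighborhood of $a$.

A \emph{marked variety} is a normal projective variety $X$ of dimension $d$ with effective Weil divisors $D_1,\dots,D_k$, which may be non-reduced or have common components. On a marked variety, or on the total space of a family of them, we write
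$$\Delta_x=\sum x_jD_j\qquad\text{and}\qquad L_x=-K-\Delta_x,$$
where $K$ is the (relative) canonical divisor. We say that $X$ is \emph{log Fano at $x$} if $(X,\Delta_x)$ is log Fano. In that case we set $\vol_x=(L_x^d)$ and, for prime divisors $E$ over $X$,
$$A_x(E)=A_{X,\Delta_x}(E),\quad S_x(E)=\frac1{\vol_x}\int_0^\infty\vol(L_x-\tau E)\,d\tau,\quad \delta_x(X)=\inf_E\frac{A_x(E)}{S_x(E)}.$$
As in \cite{LZ24a}, the pair $(X,\Delta_x)$ is \emph{K-semistable} if $\delta_x(X)\ge1$. It is \emph{K-polystable} if, in addition, every special test configuration with K-semistable central fiber is induced by a one-parameter subgroup of $\Aut(X,\Delta_x)$. Here a \emph{special test configuration} is a $\bG_m$-equivariant flat family of log Fano pairs over $\bA^1$, with $L_x$ an $\bR$-Cartier divisor, whose fiber over $1$ is $(X,\Delta_x)$.

\begin{definition}[{\cite[Section 5.3]{LZ24a}}]\label{def: functor}
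A \emph{$V$-family} over a scheme $T$ is a flat proper morphism $\mX\to T$ with K-flat relative Mumford divisors $D_1,\dots,D_k$, such that the geometric fibers are marked varieties and $L_x$ is $\bR$-Cartier for all $x\in V$ (equivalently, for all $x$ in a polytope spanning $V$). The functor $\mM=\mM^{\rm Kss}_{d,v_0,a}$ consists of the $V$-families whose geometric fibers are log Fano at $a$, with $\vol_a=v_0$ and $\delta_a\geq1$.
\end{definition}

For K-flatness see \cite[Chapter 7]{Kol23}. When $T$ is regular, the condition on $D_j$ just says that it is an effective Weil divisor containing no fiber.

\subsection{Results for $\bQ$-pairs}\label{subsec: Q}

Let $(X,\Delta)$ be a log Fano $\bQ$-pair of dimension $d$. Put $L=-K_X-\Delta$, $\delta=\delta(X,\Delta)$ and $N_m=h^0(X,mL)$. Throughout, $m$ is sufficiently divisible. An \emph{$m$-basis type divisor} is a divisor $\frac1{mN_m}\sum\dv(s_i)$, where $(s_i)$ is a basis of $H^0(X,mL)$, and $\delta_m$ is the infimum of the log canonical thresholds of these divisors. For a decreasing multiplicative $\mathbb N$-filtration $\mF$ of the section ring of $L$, put
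$$S_m(\mF)=\frac1{mN_m}\sum_{n\ge1}\dim\mF^nH^0(X,mL).$$
The filtration is \emph{linearly bounded} if there is $C$ with $\mF^nH^0(X,mL)=0$ for $n>Cm$. We use the following results; see \cite{Xu25} for a treatment of pairs.

\begin{enumerate}
\item[(Q1)] We have $\delta=\lim\delta_m$. There is $\alpha>0$ such that $(X,\Delta+\alpha B)$ is klt for all effective $B\sim_\bQ L$ \cite[Theorem A]{BJ20}.

\item[(Q2)] If $\mF$ is linearly bounded, then $S(\mF)=\lim S_m(\mF)$ exists. It equals $S(E)$ for the filtration given by $\ord_E$. Given $\theta<1$, for all large $m$ the inequality $\theta S_m(\mF)\le S(\mF)$ holds for all linearly bounded $\mF$ at once \cite[Corollary 2.10]{BJ20}.

\item[(Q3)] Suppose that $(X,\Delta)$ is defined over a field $\kappa$, has a $\bG_m$-action, and has $\delta<1$. Then $\delta=\inf A(E)/S(E)$, where $E$ runs over the invariant geometrically irreducible divisors over $X$ defined over $\kappa$ \cite[Theorem 1.2]{Zhu21}.

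\item[(Q4)] The pair is $\epsilon$-lc for some $\epsilon>0$ depending only on $d$ and on positive lower bounds for $\delta$ and $(L^d)$ (\cite[Theorem D]{BJ20} and \cite[Theorem 6.13]{LLX20}).

\item[(Q5)] In a $\bQ$-Gorenstein family of log Fano $\bQ$-pairs over a normal base, $\min\{\delta,1\}$ is lower semicontinuous \cite[Theorem 1.1]{BLX22}.

\item[(Q6)] Let $\mX$ be a special test configuration, and let $\bar L$ be the relative anti-log canonical divisor of its compactification over $\bP^1$. Put $\Fut(\mX)=-(\bar L^{d+1})/((d+1)(L^d))$. If $\mX$ is non-trivial, then $\ord_{\mX_0}$ restricts on $X$ to a divisorial valuation $q\ord_E$ with $q>0$, and $\Fut(\mX)=q(A(E)-S(E))$ \cite{Fuj19}.

\item[(Q7)] If $\delta<1$, then $\delta$ is rational and is computed by a divisor $E$. This divisor arises as in (Q6) from a special test configuration whose central fiber has the same $\delta$-invariant. Moreover, $(X,\Delta+(1-\delta)H)$ is K-semistable for some effective $H\sim_\bQ L$ (\cite[Theorems 1.2 and 1.8]{LXZ22} and \cite{BLZ22}).

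\item[(Q8)] A K-semistable log Fano $\bQ$-pair over the function field of a smooth curve germ extends, after a finite base change, to a $\bQ$-Gorenstein family of K-semistable log Fano pairs \cite{BHLLX21, LXZ22}.
\end{enumerate}

\subsection{Varying the coefficients}\label{subsec: vary}

A non-zero affine function on $V$ defined over $\bQ$ does not vanish at $a$. Hence \emph{a rational polytope in $V$ that contains $a$ is a neighborhood of $a$}. Similarly, on a normal variety the vectors $x$ for which $L_x$ is $\bR$-Cartier form a rational affine subspace. Hence \emph{if $L_a$ is $\bR$-Cartier, then so is $L_x$ for every $x\in V$}. Ampleness and the klt property then pass from $a$ to a neighborhood of $a$.

The next lemma is a uniform version of the continuity of $\delta$ (cf. \cite{Zha21, LZ24a}).

\begin{lemma}\label{lem: compare}
Let $P$ be a simplex around $a$, and let $0<\theta<1$. There is a neighborhood $U\subset P$ of $a$ such that
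$$A_x\ge\theta A_y,\qquad \vol_x\ge\theta\vol_y,\qquad S_x\ge\theta S_y,\qquad\delta_x\ge\theta\delta_y$$
for all $x,y\in U$ and all marked varieties that are log Fano on $P$.
\end{lemma}

\begin{proof}
Given $0<\epsilon<1$, choose $U$ so that any $x,y\in U$ satisfy $x=(1-\epsilon)y+\epsilon z$ for some $z\in P$. Since $A_z\geq0$, we get $A_x\ge(1-\epsilon)A_y$. Since $L_x-(1-\epsilon)L_y=\epsilon L_z$ is ample, we get
$$\vol_x\ge(1-\epsilon)^d\vol_y\qquad\text{and}\qquad\vol_x\cdot S_x\ge(1-\epsilon)^{d+1}\vol_y\cdot S_y.$$
These inequalities also hold with $x$ and $y$ exchanged. So it suffices to take $(1-\epsilon)^{2d+2}\ge\theta$.
\end{proof}

In particular, if a non-trivial test configuration is special at all $x\in P$, then (Q6) gives by continuity
\begin{equation}\label{eq: fut}
\Fut_a(\mX)=q\,(A_a(E)-S_a(E)),
\end{equation}
where $\Fut_a$ is defined by the intersection formula for $L_a$.

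\section{Boundedness and Openness}

In this section we place $\mM$ inside a quotient stack $\mN$ of finite type that contains all the degenerations we need. We then prove the gap on $\mN$.

\subsection{Boundedness}

\begin{proposition}\label{prop: bdd}
There are a simplex $P$ around $a$ with vertices $p_0,\dots,p_l$, an integer $r>0$ with $rp_i\in\bZ^k$, and a finite set $\mH$ of polynomials, with the following property. If a marked variety $X$ is log Fano at some $x\in P$, with $\delta_x\ge\frac12$ and $\vol_x\ge\frac{v_0}2$, then
\begin{enumerate}
\item[$(*)$] $X$ is log Fano on $P$, the divisors $M_i=rL_{p_i}$ are Cartier and very ample, and the polynomial $h_X(m_0,\dots,m_l)=\chi(X,\sum m_iM_i)$ belongs to $\mH$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1}. \textit{A bounded family of $\bQ$-factorializations.}
Consider all $X$ that are log Fano with $\delta_x\ge\frac12$ and $\vol_x\ge\frac{v_0}2$ at some $x\in V$ satisfying $x_j>a_j/2$ for all $j$. Let $X'\to X$ be a small $\bQ$-factorialization. By Lemma \ref{lem: compare}, applied in the rational envelope of $x$, we can make $x$ rational at the cost of halving the two lower bounds. By (Q4), $(X',\Delta_x)$ is then an $\epsilon$-lc weak log Fano pair for a fixed $\epsilon>0$. Such varieties $X'$ are bounded \cite[Theorem 1.1]{Bir21}. The $D_j$ have bounded degree, as $-K_{X'}-\frac12\Delta_a$ is big.

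On a bounded set of klt varieties with $\bQ$-Cartier effective Weil divisors of bounded degree, the Cartier indices of these divisors and of $K$ are bounded \cite[Lemma 2.24]{Bir19}. So $NK_{X'}$ and $ND_j$ are Cartier for a fixed $N$. In a family, the corresponding divisorial sheaves are flat and commute with base change over a dense open subset of the reduced base. By Noetherian induction, the $X'$ are therefore among the fibers of a flat projective family of marked varieties, over a smooth scheme $T$ of finite type, on whose total space $NK$ and $ND_j$ are Cartier.

\medskip
\textbf{Step 2}. \textit{A uniform neighborhood of $a$.}
For $t\in T$, let $Q_t$ be the convex set of $x\in V\cap\bR^k_{>0}$ at which the geometric fiber over $t$ is weak log Fano. We claim that $a$ has a neighborhood $U$ such that each $Q_t$ either contains $U$ or is disjoint from it.

By Noetherian induction we may replace $T$ by any non-empty open subset. So let $T$ be irreducible, with generic point $\eta$. Then $Q_t\subset Q_\eta$ for all $t$, because nefness and the klt property pass to the generic fiber and $(L_x^d)$ is constant. If $a$ is not in the closure of $Q_\eta$, we are done.

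Otherwise the geometric generic fiber is of Fano type. The $x\in V\cap\bR^k_{\ge0}$ at which it is lc with $L_x$ nef then form a rational polytope $Q$. This polytope contains $a$, so it is a neighborhood of $a$. An interior point of $Q$ is a proper convex combination of a point of $Q_\eta$ and a point of $Q$, so it lies in $Q_\eta$. Thus $Q_\eta$ contains a simplex $U$ around $a$. At its vertices the generic fiber is klt and $L_x$ is big and semiample. After shrinking $T$, the same holds on all fibers. This proves the claim.

\medskip
\textbf{Step 3}. \textit{Descent to $X$.}
Let $P$ be a simplex around $a$, in the interior of $U$, on which $x_j>a_j/2$ for all $j$. If $X$ satisfies the hypothesis at $x\in P$, then $X'$ is weak log Fano on $U$. For a curve $C\subset X'$, the affine function $y\mapsto (L_y\cdot C)$ is non-negative on $U$, so on $P$ it is either zero or everywhere positive. Hence, for all $y\in P$, the $L_y$-trivial curves are exactly those contracted by $X'\to X$.

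By effective base point freeness \cite{Kol93}, a fixed multiple of each $L_{p_i}$ is free on $X'$. It is therefore the pullback of an ample and free Cartier divisor on $X$, and a further fixed multiple is very ample by Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity. In particular $X$ is log Fano on $P$. Since $X$ and $X'$ have rational singularities, $h_X$ can be computed on $X'$, where it is a locally constant function of $t\in T$. So only finitely many $h_X$ occur.
\end{proof}

\subsection{The ambient stack}

Fix $P$, $r$ and $\mH$ as above. Let $\mN$ be the stack of $V$-families whose geometric fibers satisfy $(*)$ and have $\vol_a=v_0$. By Proposition \ref{prop: bdd}, $\mM$ is the locus $\delta_a\ge1$ in $\mN$. The usual Hilbert scheme construction applies to $\mN$.

\begin{lemma}\label{lem: stack}
The stack $\mN$ is a finite disjoint union of quotients $[W/G]$, where $W$ is a separated scheme of finite type and $G={\rm PGL}_n$.
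\end{lemma}

\begin{proof}
We use two results of Koll\'ar on flat projective families with normal fibers. K-flat divisors of a given degree are represented by a separated scheme of finite type \cite[Theorem 7.3]{Kol23}. The condition that a relative Mumford divisor be Cartier is represented by a finite disjoint union of locally closed subschemes of the base \cite[Corollary 3.30]{Kol23}.

In a family in $\mN$, the divisor $M_i$ is $\bQ$-Cartier, and Cartier on the fibers, so it is Cartier. Indeed, by the second result we may check this over an Artinian local base. Let $O$ be the relative smooth locus of an affine open set on whose closed fiber $M_i$ is trivial, and on which a multiple of $M_i$ is trivial. Let $I$ be the ideal of $O_{\rm red}$. Units on $O_{\rm red}$ lift to $O$, so the kernel of ${\rm Pic}(O)\to{\rm Pic}(O_{\rm red})$ is $H^1(O,1+I)\cong H^1(O,I)$. This group has no torsion, so $M_i$ is trivial on $O$.

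Thus $h_X$ is locally constant in families. Fix its value $h$ and put $n=h(1,0,\dots,0)$. Start from the Hilbert scheme of non-degenerate normal varieties in $\bP^{n-1}$ with Hilbert polynomial $h(m,0,\dots,0)$. Add the K-flat divisors $D_j$, whose degrees are bounded as before. Require the $M_i$ to be Cartier, and impose the locally closed condition that $\mO(M_0)\cong\mO(1)$ locally on the base. The remaining conditions defining $\mN$ are open. The resulting scheme $W$ parametrizes objects of $\mN$ with polynomial $h$ together with a projective frame of $H^0(M_0)$, and the lemma follows.
\end{proof}

For most rational $b$, the relevant degenerations of $(X,\Delta_b)$ stay in $\mN$.

\begin{lemma}\label{lem: general}
There are rational points $b\in P$ arbitrarily close to $a$, which we call \emph{general}, with the following property. Let $(\mX,\Delta_b)\to C$ be a $\bQ$-Gorenstein family of marked log Fano pairs over a smooth pointed curve $0\in C$. If it belongs to $\mN$ over $C\setminus0$ and $\delta_b(\mX_0)\ge\frac12$, then it belongs to $\mN(C)$.
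\end{lemma}

\begin{proof}
Write $b=\sum\beta_ip_i$ with $\sum\beta_i=1$. We take $b$ so close to $a$ that $\vol_b\ge v_0/2$ on $\mN$, and such that the polynomials $n\mapsto h(n\beta)$, for $h\in\mH$, are pairwise distinct. The second condition excludes only a proper algebraic subset of $V$, since a non-zero homogeneous polynomial cannot vanish on the hyperplane $\sum\beta_i=1$.

Proposition \ref{prop: bdd} shows that $\mX_0$ satisfies $(*)$. By flatness, $h_{\mX_t}(n\beta)=\chi(\mX_t,nrL_b)$ is independent of $t\in C$ for divisible $n$. So $h=h_{\mX_t}$ is itself independent of $t$.

The reflexive sheaf $\mO_\mX(M_i)$ is flat over $C$. Its restriction to $\mX_0$ is torsion free, hence a subsheaf of $\mO_{\mX_0}(M_i)$. With respect to $rL_b$, both sheaves on $\mX_0$ have Hilbert polynomial $n\mapsto h(e_i+n\beta)$, where $e_i$ is the $i$-th unit vector. So they are equal, and $M_i$ is Cartier on $\mX$. Thus $\mX\to C$ is a $V$-family, and $\vol_a(\mX_0)=v_0$.
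\end{proof}

\subsection{Openness}

\begin{theorem}\label{thm: gap}
There is $c\in[\frac12,1)$ such that $\mM$ is the locus $\delta_a>c$ in $\mN$, and this locus is open. In particular, $\mM$ is an Artin stack of finite type with affine diagonal.
\end{theorem}

\begin{proof}
We work on one piece $[W/G]$ of $\mN$. For rational $b\in P$, the function $\min\{\delta_b,1\}$ is lower semicontinuous on $W$, by (Q5) applied to the normalization $\nu\colon W'\to W_{\rm red}$. By Lemma \ref{lem: compare}, $\min\{\delta_a,1\}$ is a uniform limit of such functions. Hence $W_c=\{\delta_a>c\}$ is open for every $c<1$.

Let $\bT\subset G$ be the diagonal torus. If $w\in W(\bC)$ and $\lambda\colon\bG_m\to\bT$ are such that $\lim_{t\to0}\lambda(t)w$ exists in $W$, we obtain a test configuration that is special at all $x\in P$. Denote its Futaki invariant at $a$ by $\Fut_a(w,\lambda)$. Let $\Sigma$ be the set of $w$ for which $\Fut_a(w,\lambda)<0$ for some such $\lambda$.

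\medskip
\textbf{Step 1}. \textit{On closed points, $\{\delta_a<1\}=G\Sigma\cup(W\setminus W_{1/2})$.}
The inclusion $\supset$ follows from \eqref{eq: fut}. Conversely, suppose that the fiber $X$ over $w$ has $\frac12<\delta_a(X)<1$. Choose a general $b$ close to $a$. By Lemma \ref{lem: compare}, we have $\frac12<\delta_b(X)<1$, and any divisor $E$ computing $\delta_b(X)$ satisfies $A_a(E)<S_a(E)$. By (Q7), some such $E$ comes from a special test configuration $\mX$ of $(X,\Delta_b)$ with $\delta_b(\mX_0)>\frac12$. By Lemma \ref{lem: general}, $\mX\in\mN(\bA^1)$, and $\Fut_a(\mX)<0$ by \eqref{eq: fut}. A homogeneous basis of the $\bC[t]$-module $H^0(\mX,M_0)$ realizes $\mX$ by a one-parameter subgroup of $\bT$ acting on a point of $Gw$. Thus $w\in G\Sigma$.

\medskip
\textbf{Step 2}. \textit{The set $\Sigma$ is constructible.}
Limits lift along the finite map $\nu$, so it suffices to treat $\nu^{-1}\Sigma$. By Sumihiro's theorem \cite{Sum74}, $W'$ is covered by finitely many $\bT$-invariant affine open sets $O$. If the limit of an orbit lies in $O$, then so does the orbit. Embed $O$ as a closed subset of a diagonal representation of $\bT$. The set $O_\lambda$ of points that have a $\lambda$-limit in $O$ is the intersection of $O$ with a coordinate subspace. So only finitely many sets $O_\lambda$ occur.

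Let $Y$ be an irreducible component of $O_\lambda$. The action of $\lambda$ extends to a morphism $\bA^1\times Y\to O$, so the compactified test configurations of the points of $Y$ form a flat proper family over $Y$. Being given by intersection numbers, $\Fut_a(\cdot,\lambda)$ is constant on $Y$. Therefore $\nu^{-1}\Sigma$ is the union of some of the finitely many sets $Y$.

\medskip
\textbf{Step 3}. \textit{The gap.}
By Steps 1 and 2 and Chevalley's theorem, the closed points with $\delta_a<1$ form a finite union of irreducible locally closed sets. This set is also the increasing union of the closed sets $W\setminus W_{1-1/n}$. Since $\bC$ is uncountable, each irreducible piece lies in one of these. So for $n\gg0$ the open sets $W_{1-1/n}$ have the same closed points, and hence coincide. Their intersection is the locus $\delta_a\ge1$, which proves the theorem.
\end{proof}

\section{$\Theta$-reductivity and $S$-completeness}

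We first give a criterion for the central fiber of a test configuration to be K-semistable, and then prove the extension theorem.

\subsection{The central fiber}

Let $\kappa\supset\bC$ be a field. Let $Z\to\bA^1_\kappa=\Spec\kappa[t]$ be a flat projective $\bG_m$-equivariant morphism, where $Z$ is normal and carries invariant effective Weil divisors $D_1,\dots,D_k$. Assume that $L_a$ is $\bR$-Cartier and ample, and that the fiber $Z_1$ is geometrically a marked variety which is log Fano at $a$.

For rational $b$ near $a$, the graded $\kappa[t]$-module $H^0(Z,mL_b)$ is free of some rank $N_m$, and its reduction modulo $t$ is $H^0(Z_0,mL_b)$. An \emph{invariant $m$-basis type divisor} of $L_b$ is a divisor $\frac1{mN_m}\sum\dv(s_i)$, where $(s_i)$ is a homogeneous basis of this module. By the graded Nakayama lemma, any homogeneous lifts of a homogeneous basis of $H^0(Z_0,mL_b)$ form such a basis.

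\begin{proposition}\label{prop: fiber}
Suppose that for every rational $0<\epsilon<1$, every rational $b$ sufficiently close to $a$ (depending on $\epsilon$), and every sufficiently divisible $m$ (depending on $\epsilon$ and $b$), the pair
$$\big(Z,\ \Delta_b+(1-\epsilon)(B+Z_0)\big)$$
is lc for all invariant $m$-basis type divisors $B$ of $L_b$. Then $Z_0$ is normal and is not contained in any $D_j$, and $(Z_0,\Delta_a|_{Z_0})$ is a K-semistable log Fano pair.
\end{proposition}

\begin{proof}
Let $E$ be an invariant prime divisor over $Z$, and put $\tilde A_x(E)=A_{Z,\Delta_x+Z_0}(E)$. Define
$$\mF_E^nH^0(Z_0,mL_b)=\{\,s|_{Z_0} : s\in H^0(Z,mL_b),\ \ord_E(s)\ge n\,\}$$
and $\tilde S_{b,m}(E)=\frac1{mN_m}\sum_{n\ge1}\dim\mF^n_EH^0(Z_0,mL_b)$. Then $\ord_E(B)\le\tilde S_{b,m}(E)$ for all $B$. The subspaces $\mF_E^n$ are graded, so they admit a compatible homogeneous basis. Lifting it shows that $\tilde S_{b,m}(E)=\sup_B\ord_E(B)$. For $\epsilon$, $b$ and $m$ as in the hypothesis, we obtain
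\begin{equation}\label{eq: key}
\tilde A_b(E)+\epsilon\ord_E(t)\ge(1-\epsilon)\,\tilde S_{b,m}(E).
\end{equation}
We will let $\epsilon\to0$ and $b\to a$ with $E$ fixed, which removes the term $\epsilon\ord_E(t)$. A first consequence is that $\tilde A_a(E)\ge0$.

\medskip
\textbf{Step 1}. \textit{The central fiber is log Fano.}
Suppose that the center of $E$ has codimension at least two in $Z$. Choose an effective Cartier divisor $H$ that contains this center and no component of $Z_0$, and a rational $\gamma>0$ such that $\frac12L_a-\gamma H$ is ample. Let $b$ be close to $a$. As $Z_0$ has no embedded points, multiplication by the equation of $\gamma mH$ embeds $H^0(Z_0,m(L_b-\gamma H))$ into $\mF_E^{\gamma m}H^0(Z_0,mL_b)$. Since $\frac12L_b-\gamma H$ is ample, the former space has dimension at least $2^{-d}N_m$ for large $m$. Thus $\tilde S_{b,m}(E)\ge2^{-d}\gamma$, and \eqref{eq: key} gives $\tilde A_a(E)\ge2^{-d}\gamma>0$.

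Apply these inequalities to the divisors on an equivariant log resolution on which the strict transforms of the components of $Z_0$ are disjoint. We find that $(Z,\Delta_a+Z_0)$ is plt. Hence $Z_0$ is reduced, has no component in common with any $D_j$, and is normal \cite[Proposition 5.51]{KM98}. It is geometrically connected because $Z_1$ is. By adjunction, $Z_0$ is log Fano at $a$.

\medskip
\textbf{Step 2}. \textit{Comparison of nearby coefficients.}
Fix a simplex $P'$ around $a$ on which $L_x$ is ample and $(Z,\Delta_x+Z_0)$ is plt. Let $x\in P'$ be rational, and take $\alpha$ as in (Q1) for $(Z_0,\Delta_x|_{Z_0})$. If $s\in H^0(Z,mL_x)$ does not vanish on $Z_0$, then $(Z,\Delta_x+Z_0+\frac\alpha m\dv(s))$ is lc near $Z_0$ by inversion of adjunction. The center of $E$ is invariant, so it meets $Z_0$, and hence $\ord_E(s)\le m\tilde A_x(E)/\alpha$. Thus $\mF_E$ is linearly bounded, and $\tilde S_x(E)=\lim_m\tilde S_{x,m}(E)$ exists by (Q2).

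Fix $0<\theta<1$. There is a neighborhood $U$ of $a$, independent of $E$, such that
\begin{equation}\label{eq: compare}
\tilde A_x(E)\ge\theta\tilde A_a(E)\quad\text{and}\quad\tilde S_x(E)\ge\theta\tilde S_y(E)\qquad\text{for all rational }x,y\in U.
\end{equation}
Indeed, $\tilde A_x(E)$ is affine in $x$ and non-negative on $P'$. If $x=(1-\epsilon)y+\epsilon z$ with $\epsilon$ and $z\in P'$ rational, then multiplication by a section of $m\epsilon L_z$ not vanishing on $Z_0$ embeds $\mF_E^nH^0(Z_0,m(1-\epsilon)L_y)$ into $\mF_E^nH^0(Z_0,mL_x)$. This gives $\vol_x\cdot\tilde S_x\ge(1-\epsilon)^{d+1}\vol_y\cdot\tilde S_y$, with volumes taken on $Z_0$. Now \eqref{eq: compare} follows as in Lemma \ref{lem: compare}.

\medskip
\textbf{Step 3}. \textit{The central fiber is K-semistable.}
Fix a rational $x\in U$. In \eqref{eq: key}, let $m\to\infty$, use $\tilde S_b(E)\ge\theta\tilde S_x(E)$, and then let $\epsilon\to0$ and $b\to a$. We get $\tilde A_a(E)\ge\theta\tilde S_x(E)$. By \eqref{eq: compare} and (Q2), for all sufficiently divisible $m$, \emph{independently of $E$},
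$$\tilde A_x(E)\ge\theta^2\tilde S_x(E)\ge\theta^3\tilde S_{x,m}(E).$$
Log canonicity of an invariant pair can be tested on an equivariant log resolution. So $(Z,\Delta_x+Z_0+\theta^3B)$ is lc for every invariant $m$-basis type divisor $B$ of $L_x$. By adjunction, $(Z_0,\Delta_x|_{Z_0}+\theta^3B_0)$ is lc for every $m$-basis type divisor $B_0$ given by a homogeneous basis of $H^0(Z_0,mL_x)$.

The filtration of an invariant divisor $F$ over $Z_0$ has a compatible homogeneous basis. Letting $m\to\infty$, we get $A_x(F)\ge\theta^3S_x(F)$. By (Q3), $\delta_x(Z_0)\ge\theta^3$. Finally, let $x\to a$ and $\theta\to1$. Lemma \ref{lem: compare} gives $\delta_a(Z_0)\ge1$.
\end{proof}

\subsection{Extension over a punctured surface}

Let $R$ be a DVR essentially of finite type over $\bC$, with uniformizer $\pi$ and residue field $\kappa$. Let $S$ be one of the regular surfaces
$$\Spec R[t]\quad(\text{where we put }u=\pi)\qquad\text{or}\qquad\Spec R[u,t]/(ut-\pi).$$
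The group $\bG_m$ acts trivially on $R$ and scales $t$. Let $0\in S$ be the point $u=t=0$, and put $S^\circ=S\setminus0$. In both cases $(u=0)=\bA^1_\kappa$ and $(t\ne0)=\Spec R\times\bG_m$. The following statement is $\Theta$-reductivity for the first surface and $S$-completeness for the second.

\begin{theorem}\label{thm: extension}
Every $\bG_m$-equivariant family $\mX^\circ\in\mM(S^\circ)$ extends uniquely to a $\bG_m$-equivariant family $\mX\in\mM(S)$.
\end{theorem}

\begin{proof}
Uniqueness holds because $\mM$ has affine diagonal and $S$ is normal.

For existence, let $X\to\Spec R$ be the restriction of $\mX^\circ$ to $(t=1)$, and let $X_S=X\times_RS$. The action identifies $X_S$ with $\mX^\circ$ over $(t\ne0)$. Let $E\subset X_S$ and $F\subset\mX^\circ$ be the prime divisors $(t=0)$. Both lie over the generic point $\eta$ of $(t=0)\subset S$. If they define the same valuation, then the two families over $S^\circ$ are isomorphic in codimension one. As both are polarized by $L_{p_0}$, they are isomorphic, and $X_S$ is the extension. So we assume that $F$ is exceptional over $X_S$.

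For rational $b\in P$, the push-forward of $\mO_{\mX^\circ}(mL_b)$ is a vector bundle on $S^\circ$ that commutes with base change. Hence $\mR_{b,m}=H^0(\mX^\circ,mL_b)$ is a finite reflexive, and so projective, graded $\mO(S)$-module. Every homogeneous element of $\mO(S)$ outside $(u,t)$ is a unit. By the graded Nakayama lemma, $\mR_{b,m}$ has a homogeneous basis, and every homogeneous basis of $\mR_{b,m}/u\mR_{b,m}$ lifts to one. A homogeneous basis defines an invariant $m$-basis type divisor $B$ on $\mX^\circ$, which restricts to an $m$-basis type divisor on every fiber. We put $B'=(B|_X)\times_RS$. This divisor on $X_S$ agrees with $B$ over $(t\neq0)$.

\medskip
\textbf{Step 1}. \textit{Let $0<\epsilon<1$. For rational $b$ close to $a$, sufficiently divisible $m$, and every $B$ as above, there is an lc pair $(X_S,\Gamma)$ such that}
\begin{equation}\label{eq: CY}
K_{X_S}+\Gamma\sim_{\bQ,S}0,\qquad\Gamma\ge\Delta_b+(1-\epsilon)B'+(ut=0),\qquad A_{X_S,\Gamma}(F)\le\epsilon.
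\end{equation}
Consider the affine function
$$g(\tau)=A_{X_S,\,\Delta_b+\tau B'+E}(F)+A_{\mX^\circ,\,\Delta_b+\tau B+F}(E).$$
For $\tau=1$, the two pairs agree over $(t\ne0)$, and their log canonical divisors are $\bQ$-linearly trivial over the base. On a common resolution over $\mO_{S,\eta}$, the pullbacks of these divisors therefore differ by a multiple of $\dv(t)$. As $\ord_E(t)=\ord_F(t)=1$, the two summands of $g(1)$ are opposite. Thus $g(\tau)=(1-\tau)g(0)$.

The number $g(0)$ does not involve $B$ and is affine in $b$. So we can choose a rational $\theta\in[1-\epsilon,1)$ such that $g(\theta)\le\epsilon$ for all rational $b\in P$ and all $B$. The closed fiber $X_\kappa$ of $X$ and the fiber $\mX^\circ_\eta$ are K-semistable at $a$. By Lemma \ref{lem: compare} and (Q1), both have $\delta_m>\theta$ with respect to $\Delta_b$, for $b$ close to $a$ and $m$ sufficiently divisible. By inversion of adjunction, $(X_S,\Delta_b+\theta B'+(ut=0))$ is lc, and $(\mX^\circ,\Delta_b+\theta B+F)$ is lc over $\mO_{S,\eta}$. Hence the second summand of $g(\theta)$ is non-negative, and the first is at most $\epsilon$. For a general effective $H\sim_\bQ L_b$ on $X_S$, the divisor
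$$\Gamma=\Delta_b+\theta B'+(1-\theta)H+(ut=0)$$
has the required properties.

\medskip
\textbf{Step 2}. \textit{Construction of $\mX$.}
Take one $\Gamma$ from Step 1 with $\epsilon=\frac12$. For small rational $\gamma>0$, the pair $(X_S,(1-\gamma)\Gamma+\gamma\Delta_b)$ is klt and log Fano over $S$, and $F$ has log discrepancy less than $1$. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $\mY\to X_S$, with $\mY$ $\bQ$-factorial, whose only exceptional divisor is $F$. Then $\mY$ is of Fano type over $S$. So every relatively big $\bR$-divisor on $\mY$ has an ample model over $S$, given by a birational contraction \cite[Corollary 1.3.2]{BCHM10}. These results apply over $S$ by spreading out.

Over $S^\circ$, the map $\mY\dashrightarrow\mX^\circ$ is a birational contraction. Let $\phi$ and $\psi$ be the maps from a common resolution to $\mY|_{S^\circ}$ and $\mX^\circ$, and let $N$ be the closure of $\phi_*\psi^*L_a$ in $\mY$. By the negativity lemma, $\phi^*N-\psi^*L_a$ is effective. It is $\phi$-exceptional, hence $\psi$-exceptional. So the ample model $\mX\to S$ of $N$ restricts to $\mX^\circ$ over $S^\circ$.

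No divisor on $\mY$ is mapped to $0\in S$, so $\mX\setminus\mX^\circ$ has codimension at least two. We extend $D_j$, $B$ and $F$ to $\mX$ by taking closures; thus $F=(t=0)$. On $\mX$, the divisor $L_a$ is the push-forward of $N$, so it is $\bR$-Cartier and ample. By Section \ref{subsec: vary}, $L_x$ is $\bR$-Cartier for all $x\in V$, and $L_b$ is ample for rational $b$ near $a$. For such $b$ we have $H^0(\mX,mL_b)=\mR_{b,m}$ and $\mX=\Proj\bigoplus_m\mR_{b,m}$. Therefore $\mX$ is flat over $S$, and the $\bG_m$-action extends to it.

\medskip
\textbf{Step 3}. \textit{The fiber over $0$.}
Now let $\epsilon$, $b$, $m$, $B$ and $\Gamma$ be any data as in Step 1. Take the crepant pullback of $\Gamma$ to $\mY$ and push it forward to $\mX$. Since $K_{X_S}+\Gamma\sim_{\bQ,S}0$, the resulting pair is crepant to $(X_S,\Gamma)$, so it is lc. Put $Z=(u=0)\subset\mX$. By \eqref{eq: CY},
\begin{equation}\label{eq: lc}
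\big(\mX,\ \Delta_b+Z+(1-\epsilon)(B+F)\big)\quad\text{is lc.}
\end{equation}
In particular, the Cartier divisor $F$ contains no lc center of $(\mX,\Delta_b+Z)$. This pair is plt away from $F$, hence everywhere, so $Z$ is normal. As $Z$ is Cartier, $\mX$ is regular at the codimension one points of $Z$, and the $D_j$ restrict to Weil divisors on $Z$.

Thus $Z\to\bA^1_\kappa$ is as in the previous subsection, with $Z_1=X_\kappa$ and $Z_0=F|_Z=\mX_0$. We have $H^0(Z,mL_b)=\mR_{b,m}/u\mR_{b,m}$ for large $m$, so every invariant $m$-basis type divisor on $Z$ is of the form $B|_Z$. Adjunction turns \eqref{eq: lc} into the hypothesis of Proposition \ref{prop: fiber}. Hence $\mX_0$ is a marked variety which is log Fano and K-semistable at $a$. Its volume is $v_0$ by flatness, so $\mX\in\mM(S)$.
\end{proof}

\section{Properness of K-moduli}

It remains to fill in families over punctured curves and to identify the closed points of $\mM$.

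\subsection{Properness}

\begin{theorem}\label{thm: proper}
Let $0\in C$ be a smooth pointed curve. After a finite base change and shrinking $C$ around $0$, every family in $\mM(C\setminus0)$ extends to a family in $\mM(C)$.
\end{theorem}

\begin{proof}
Take $c$ from Theorem \ref{thm: gap}, and choose $0<\theta<1$ with $\theta^2>c$. By Lemma \ref{lem: compare}, there is a general $b$ such that $\delta_b\ge\theta\delta_a$ and $\delta_a\ge\theta\delta_b$ on $\mN$. Let $X$ be the generic fiber, and put $\mu=\min\{\delta_b(X),1\}\ge\theta$.

By (Q7), after a finite base change there is an effective $H\sim_\bQ L_b$ such that $(X,\Delta_b+(1-\mu)H)$ is a K-semistable $\bQ$-pair. By (Q8), after another base change this pair extends to a K-semistable family with total space $\mX\to C$. The fiber $\mX_0$ is irreducible, so $H\sim_\bQ L_b$ also holds on $\mX$ after shrinking $C$. Hence the anti-log canonical divisor of this family is $\bQ$-linearly equivalent to $\mu L_b$. It follows that $(\mX,\Delta_b)\to C$ is a $\bQ$-Gorenstein family of log Fano pairs, and that every divisor $E$ over $\mX_0$ satisfies
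$$A_b(E)\ge A_{\mX_0,\,\Delta_b+(1-\mu)H}(E)\ge\mu S_b(E).$$
Thus $\delta_b(\mX_0)\ge\theta>\frac12$, and $\mX\in\mN(C)$ by Lemma \ref{lem: general}. Now $\delta_a(\mX_0)\ge\theta^2>c$, so $\mX\in\mM(C)$ by Theorem \ref{thm: gap}.
\end{proof}

\subsection{The good moduli space}

We use the following criterion \cite[Theorem A and Remark 5.5]{AHLH23}. An Artin stack of finite type over $\bC$ with affine diagonal has a separated good moduli space if it is $\Theta$-reductive and $S$-complete with respect to DVRs essentially of finite type. This space is then of finite type, and its closed points correspond to the closed points of the stack. Moreover, every specialization of a $\bC$-point to a closed point of the stack is realized by a map from $\Theta=[\bA^1/\bG_m]$ \cite[Section 3]{AHLH23}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorems \ref{thm: gap} and \ref{thm: extension}, $\mM$ is an Artin stack of finite type with a separated good moduli space $M$. A map from a punctured smooth curve germ to $M$ lifts to $\mM$ after a finite base change, and it extends after a further one by Theorem \ref{thm: proper}. Hence $M$ is proper.

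Let $X\in\mM(\bC)$. By Section \ref{subsec: vary}, a special test configuration of $(X,\Delta_a)$, marked by the closures of the divisors $D_j\times\bG_m$, is a $V$-family. So those with K-semistable central fiber are exactly the maps $\Theta\to\mM$ sending $1$ to $X$. If $X$ is not a closed point, then one of them has a central fiber not isomorphic to $X$. It cannot come from a one-parameter subgroup of $\Aut(X,\Delta_a)$, since such a subgroup preserves each $D_j$. So $X$ is not K-polystable.

If $X$ is a closed point, then each of these maps factors through the reduced closed substack $B\Aut(X;D_1,\dots,D_k)$. A map from $\Theta$ to the classifying stack of a linear algebraic group is induced by a one-parameter subgroup, so $X$ is K-polystable. Thus the closed points of $M$ correspond to the K-polystable objects.
\end{proof}

\end{document}
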